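\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\al}{\alpha}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\ft}{\widehat}
\newcommand{\cj}{\overline}
\newcommand{\dx}{\partial_x}
\newcommand{\jb}[1]{\langle #1 \rangle}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
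\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Gibbs measures for resonant KdV systems]
{\bf Invariant Gibbs Measures for Coupled KdV Systems without Diophantine Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Hamiltonian systems of KdV equations on the circle, with any number of components and any positive dispersion matrix. We prove that the Gibbs measure is invariant under a global flow defined almost surely, with uniqueness in an explicit Banach space of full measure. This removes the Diophantine and mean zero conditions from a theorem of T.~Oh. It includes the exactly resonant cases, in which nonlinear smoothing fails. For the Majda-Biello system with any $\al>0$, we show that every initial datum in this Banach space gives a global solution.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the periodic Cauchy problem
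\begin{equation}\label{SYS}
\begin{cases}
\partial_t U + A\,\dx^3 U + \dx\big(\nabla F(U)\big)=0\\
U|_{t=0}=\phi,
\end{cases}
\qquad U:\T\times\R\to\R^d,
\end{equation}
where $A$ is a symmetric positive definite matrix and $F$ is a real polynomial of degree at most $3$. Smooth solutions conserve the mean, the $L^2$ norm, and the Hamiltonian
\[ H(U)=\int_\T \tfrac12 AU_x\cdot U_x-F(U)\,dx. \]
After a rescaling of the unknowns, this class contains the Gear-Grimshaw systems \cite{GG} with positive dispersion. The model example is the Majda-Biello system \cite{MB} for interacting Rossby waves,
\begin{equation}\label{MB}
\begin{cases}
u_t+u_{xxx}+vv_x=0\\
v_t+\al v_{xxx}+(uv)_x=0,
\end{cases}
\qquad \al>0,
\end{equation}
for which $U=(u,v)$, $A=\mathrm{diag}(1,\al)$ and $F=\frac12uv^2$.

We begin with what is known about \eqref{MB}. Put
\begin{equation}\label{kappa}
\kappa=\sqrt{\frac{(4-\al)_+}{12\al}},\qquad c_1=\tfrac12+\kappa,\qquad c_2=\tfrac12-\kappa.
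\end{equation}
For $\al\le4$, the phase $n^3-\al n_1^3-\al n_2^3$ with $n=n_1+n_2$ vanishes at $(n_1,n_2)=(c_1n,c_2n)$. When $\al\ne1$, this resonance has no counterpart for KdV. Let $2+\nu_\al$ be the irrationality exponent of $c_1$, with $\nu_\al=\infty$ if $c_1$ is rational. For $\al\in(0,4]\setminus\{1\}$ and $u$ of mean zero, Oh \cite{OH1} proved local well-posedness in $H^s$ if $s\ge1$ or $s>\frac12(1+\nu_\al)$, and showed that the solution map is not $C^3$ below this range. He obtained global well-posedness for $s>\frac57$ and almost every $\al$ in \cite{OH2}. Wang and Yang \cite{WY2} recently proved it in the whole range of the local theory. In \cite{WY1} they treated the local problem when $u$ has nonzero mean. The thresholds then depend on the mean, and they are never below $\frac12$.

None of these results reaches the Gibbs measure ``$Z^{-1}e^{-\beta H(U)}\,dU$'', whose samples lie in $H^{\frac12-}\setminus H^{\frac12}$. Following Lebowitz-Rose-Speer \cite{LRS} and Bourgain \cite{BO}, we define this measure with an $L^2$ cutoff. Fix $\beta,B>0$ and a Borel probability measure $\rho_0$ on $\R^d$ with $\rho_0(|m|<B)>0$. Let $\rho$ be the law of
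\[ m+\sum_{n\ne0}\frac{(\beta A)^{-1/2}\mathfrak g_n}{|n|}\,e^{inx}, \]
where $m$ has law $\rho_0$, the $\mathfrak g_n$, $n\ge1$, are standard Gaussian vectors in $\mathbb C^d$, all of these are independent, and $\mathfrak g_{-n}=\cj{\mathfrak g_n}$. Then set
\begin{equation}\label{Gibbs}
d\mu=Z^{-1}\,\mathbf 1_{\{\|\phi\|_{L^2}\le B\}}\exp\Big(\beta\int_\T F(\phi)\,dx\Big)\,d\rho(\phi).
\end{equation}
We allow $\rho_0$ to be a point mass, so that resonant values of the mean are not discarded as a null set.

The closest earlier result is due to Oh \cite{OH3}. He proved that \eqref{MB} is almost surely globally well-posed and that $\mu$ is invariant, provided that
\begin{equation}\label{OhHyp}
\al\in(0,4)\setminus\{1\},\qquad \nu_\al<1,\qquad u \text{ has mean zero}.
\end{equation}
(As he notes, the case $\al=1$ follows from \cite{BO} and \cite{OH2}.) The condition $\nu_\al<1$ holds for almost every $\al$. It fails on a residual set, and in particular whenever $c_1$ is rational. We know of no later work that relaxes it.

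Our first theorem removes all three conditions in \eqref{OhHyp} and applies to every system \eqref{SYS}. Let $\Y$ be the Banach space of $\R^d$-valued functions with
\[ \|\phi\|_\Y=|\ft\phi(0)|+\sup_{n\ne0}\frac{|\ft\phi(n)|}{\theta(n)}<\infty,
\qquad \theta(n)=\frac{\log(2+|n|)}{|n|}. \]
It contains $H^1$, all functions of bounded variation, and $\rho$-almost every $\phi$. Let $S_N(t)$ be the flow of the truncated system
\begin{equation}\label{TRUNC}
\partial_t U + A\,\dx^3 U + \dx\PP_N\big(\nabla F(U)\big)=0,\qquad U=\PP_NU,
\end{equation}
where $\PP_N$ is the projection onto the frequencies $|n|\le N$.

\begin{maintheorem}\label{THM1}
Let $d\ge1$, and let $A$ and $F$ be as in \eqref{SYS}. There is a Borel set $\Sigma\subset\Y$ with $\mu(\Sigma)=1$ such that the following hold.

\textup{(i)} For $\phi\in\Sigma$, \eqref{SYS} has a global solution $U(t)=S(t)\phi$ in $L^\infty_{\rm loc}(\R;\Y)\cap C(\R;H^{\frac12-})$. It is the only solution in $L^\infty(I;\Y)$ on any compact interval $I\ni0$. The maps $S(t)$ form a group of Borel bijections of $\Sigma$.

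\textup{(ii)} The measure $\mu$ is invariant under $S(t)$ for every $t\in\R$.

\textup{(iii)} There is a random variable $K$ with $\mu(K>\ld)\le Ce^{-c\ld^2}$ such that, almost surely,
\[ |n|\,|\ft U(n,t)|\le K+C\sqrt{\log(2+|n|+|t|)}\qquad\text{for all } n \text{ and } t. \]

\textup{(iv)} Almost surely, for all $T,\eps>0$ and $0\le\s<\frac12$,
\[ \sup_{|t|\le T}\|S(t)\phi-S_N(t)\PP_N\phi\|_{H^\s}=O\big(N^{\s-\frac12+\eps}\big)\qquad\text{as } N\to\infty. \]
\end{maintheorem}

The rate in (iv) is optimal up to $\eps$, as one sees at $t=0$. Under \eqref{OhHyp} our flow agrees almost surely with that of \cite{OH3}, since both are limits of \eqref{TRUNC}.

For the Majda-Biello system, the exceptional null set can be removed.

\begin{maintheorem}\label{THM2}
Let $\al>0$. For \eqref{MB}, Theorem \ref{THM1}\,\textup{(i)} holds with $\Sigma=\Y$. For each $T$, the solutions are bounded in $L^\infty([-T,T];\Y)$ uniformly over bounded sets of data. If $\phi_j$ is bounded in $\Y$ and $\phi_j\to\phi$ in $L^2$, then $S(t)\phi_j\to S(t)\phi$ in $C([-T,T];H^\s)$ for all $\s<\frac12$.
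\end{maintheorem}

In particular, $S(t)\phi$ is the limit of the classical solutions with mollified data. One step in the proof is the following a priori bound.

\begin{maintheorem}\label{THM3}
Let $\al>0$ and $s>0$. Every solution $U\in L^\infty(I;H^s)$ of \eqref{MB} on an interval $I\ni0$ conserves the $L^2$ norm and satisfies
\[ \|U(t)\|_{H^s}\le Ce^{C|t|}\|U(0)\|_{H^s}, \]
where $C$ depends only on $\al$, $s$ and an upper bound for $\|U(0)\|_{L^2}$. The same holds for the truncations \eqref{TRUNC} of \eqref{MB}, uniformly in $N$.
\end{maintheorem}

Thus any local theory in $H^s$ whose existence time depends only on the norm is global. This gives another proof of the theorem of \cite{WY2}, and it also applies to the solutions of \cite{WY1}.

Let us explain why the resonant case differs from that of \cite{OH3}. Suppose that $c_1$ is rational and the means vanish. After the linear flow is factored out, the quantity $n\ft u(n)$ is driven by $n\ft v(c_1n)\cdot n\ft v(c_2n)$, with a coefficient of size one and no oscillation. Under $\mu$ all three quantities have size one, so the nonlinear effect does not weaken at high frequencies. We make this precise as follows.

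\begin{proposition}\label{PROP:nosmooth}
Consider \eqref{MB} with $\al\in(0,4]\setminus\{1\}$ and $c_1\in\mathbb Q$, and let $\rho_0$ be the point mass at $0$. Then, $\mu$-almost surely, $S(t)\phi-e^{-tA\dx^3}\phi\notin L^2([0,T];H^{\frac12})$ for every $T>0$.
\end{proposition}

We do not use a contraction argument. The resonant terms at frequencies up to $M$ have Lipschitz constant $O(\log M)$ on bounded sets of $\Y$, while the higher frequencies contribute a negative power of $M$. This gives uniqueness, as in Yudovich's argument \cite{YU}. Bourgain and Bulut \cite{BB} balanced a logarithmic loss in a similar way to prove convergence of truncated Gibbs dynamics for the radial NLS. For the nonresonant terms we use H\"older norms in time of the Fourier coefficients in the interaction representation, an idea found in Gubinelli \cite{GU}.

Theorems \ref{THM2} and \ref{THM3} use a special feature of \eqref{MB}: each mode of $u$ belongs to at most one resonant triad. The resonant system therefore has infinitely many quadratic invariants of Manley-Rowe type \cite{MR}. We combine them with correction terms as in \cite{CKSTT}. The idea of weighting $u$ and $v$ differently so as to cancel the resonance appears in Yang \cite{YA}, for $\al=4$ on the line.

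We do not claim uniqueness in classes larger than $L^\infty(I;\Y)$, and we do not know whether Theorem \ref{THM2} holds for all systems \eqref{SYS}.

Section 2 fixes the notation, and Section 3 constructs the measures. In Section 4 we count resonances and introduce the norms. Section 5 contains the stability and uniqueness results. Theorem \ref{THM1} is proved in Section 6, and Theorems \ref{THM2} and \ref{THM3} in Section 7. The appendix proves Proposition \ref{PROP:nosmooth}.

\section{Notation}

We give $\T=\R/2\pi\Z$ its normalized Lebesgue measure. We write $\jb\xi=(1+\xi^2)^{1/2}$ and $H^{\frac12-}=\bigcap_{\s<1/2}H^\s$. The weight $\theta(n)$ is decreasing in $|n|$, and $\theta(n)\le2\theta(2n)$.

We put $\PP_\infty=\mathrm{Id}$, so that \eqref{TRUNC} with $N=\infty$ is \eqref{SYS}. A \emph{solution of level $N\le\infty$} on $I$ is a function $U\in L^\infty_{\rm loc}(I;L^2)$ that satisfies \eqref{TRUNC} in the sense of distributions. After a change on a null set of times, which we always make, its Fourier coefficients are locally Lipschitz in $t$. Its mean $m=\ft U(0,t)$ is constant. For $N<\infty$, \eqref{TRUNC} is an ODE that conserves the $L^2$ norm, so its solutions are global.

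Implicit constants may depend on $A,F,\beta,\rho_0,B$ and on the exponents. They never depend on $N$, nor on $m$ as long as $|m|\le B$. In deterministic statements, $B$ is any bound for $|m|$.

\begin{lemma}\label{LEM:compact}
Let $U_j$ be solutions of level $N_j$ on a compact interval $I$, bounded in $L^\infty(I;\Y)$, where $N_j\to\infty$ or $N_j\equiv\infty$. Then a subsequence converges in $C(I;H^\s)$, for all $\s<\frac12$, to a solution of \eqref{SYS} in $L^\infty(I;\Y)$.
\end{lemma}

\begin{proof}
For each $n$, the functions $\ft{U_j}(n,\cdot)$ are uniformly Lipschitz, and the high frequencies are uniformly small in $H^\s$. Apply the Arzel\`a-Ascoli theorem. Convergence in $C(I;L^2)$ allows us to pass to the limit in the quadratic nonlinearity.
\end{proof}

\section{Gaussian Measure and Gibbs Measures}

For $N\le\infty$, let $V_N=\beta\int F(\PP_N\phi)\,dx$, let $\chi_N$ be the indicator of $\{\|\PP_N\phi\|_{L^2}\le B\}$, and define the probability measure $d\mu_N=Z_N^{-1}\chi_Ne^{V_N}d\rho$. Thus $\mu_\infty=\mu$.

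\begin{lemma}\label{LEM:measure}
The measures $\mu_N$ are well defined, and $\mu_N\to\mu$ in total variation. For every Borel set $E$,
\begin{equation}\label{compare}
\mu(E)\lesssim\mu_N(E)^{\frac12}\lesssim\rho(E)^{\frac14}.
\end{equation}
For $N<\infty$, the law of $S_N(t)\PP_N\phi$ under $\mu_N$ does not depend on $t$.
\end{lemma}

\begin{proof}
By the embedding $H^{1/6}\subset L^3$ and interpolation between $L^2$ and $H^{1/3}$,
\[ \chi_N|V_N|\le W:=C\big(1+\|\phi-\ft\phi(0)\|_{H^{1/3}}^{3/2}\big). \]
By Fernique's theorem, $e^W\in L^r(\rho)$ for all $r<\infty$. We have $\chi_N\downarrow\chi_\infty$ and $V_N\to V_\infty$ almost surely, and $\rho(\|\phi\|_{L^2}\le B)>0$. Dominated convergence gives $Z_N\to Z\in(0,\infty)$ and the convergence in total variation. Since $d\mu/d\mu_N\lesssim e^{2W}$ and $d\mu_N/d\rho\lesssim e^W$, \eqref{compare} follows from the Cauchy-Schwarz inequality.

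For fixed mean, \eqref{TRUNC} is a finite dimensional Hamiltonian system that conserves $H$ and the $L^2$ norm. Given the mean, $U=\PP_N\phi$ has density proportional to $\mathbf 1_{\{\|U\|_{L^2}\le B\}}e^{-\beta H(U)}$ under $\mu_N$. The last claim follows from Liouville's theorem.
\end{proof}

\section{Resonances and Function Spaces}

We first absorb the mean into the linear part. Write
\[ \nabla F(m+X)=\nabla F(m)+DX+Q(X,X), \]
where $D=\nabla^2F(m)$ is a symmetric matrix and $Q$ is a symmetric bilinear map. Let $\al_1,\dots,\al_d$ be the eigenvalues of $A$. For $n\ne0$, choose a real orthonormal eigenbasis $e_j(n)=e_j(-n)$ of $n^3A-nD$, with eigenvalues $\omega_j(n)=-\omega_j(-n)$. By Weyl's inequality we can number it so that
\begin{equation}\label{omega}
\omega_j(n)=\al_jn^3+O(|n|).
\end{equation}
For a solution $U$ of level $N$, put
\[ w_n^j(t)=e^{-it\omega_j(n)}\,e_j(n)\cdot\ft U(n,t),\qquad w_n=(w_n^1,\dots,w_n^d). \]
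Then $|w_n|=|\ft U(n)|$ and $w_{-n}=\cj{w_n}$. For $0<|n|\le N$,
\begin{equation}\label{weq}
\dot w_n^j=-in\sum_{j_1,j_2}\ \sum_{\substack{n_1+n_2=n\\ n_1,n_2\ne0}}\gamma\,e^{-it\Phi}\,w_{n_1}^{j_1}w_{n_2}^{j_2},
\end{equation}
where
\[ \gamma=e_j(n)\cdot Q\big(e_{j_1}(n_1),e_{j_2}(n_2)\big)=O(1),\qquad
\Phi=\omega_j(n)-\omega_{j_1}(n_1)-\omega_{j_2}(n_2). \]
We call a choice of $(n,n_1,n_2;j,j_1,j_2)$ an \emph{interaction}. Let $n^*$ and $n_*$ be the largest and smallest of $|n|,|n_1|,|n_2|$, and let $\ell=\min(|n_1|,|n_2|)$. Fix $\eps_0\in(0,1]$; its value matters only in Section 7 and the appendix. An interaction is \emph{resonant} if $|\Phi|\le\eps_0n^*$. For fixed $n$, we write $\sum_{\rm R}$ and $\sum_{\rm NR}$ for sums over the resonant and nonresonant interactions.

\begin{lemma}\label{LEM:count}
There is $C_0\ge1$, independent of $\eps_0$, such that for each $n$ at most $C_0$ interactions are resonant, and each of them satisfies $n^*\le C_0n_*$. Moreover, for $s>\frac12$,
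\begin{equation}\label{kernel}
\sup_{n\ne0}\ \sum_{\rm NR}\frac{|n|}{|\Phi|^{1/2}}\,\ell^{-s}\lesssim1.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{omega}, $\Phi=\Phi_0+O(n^*)$, where $\Phi_0=ax^3+by^3+cz^3$, the triple $(x,y,z)$ is a permutation of $(n,-n_1,-n_2)$, and $a,b,c$ are eigenvalues of $A$. Note that $x+y+z=0$. Let $\eta>0$ be small, depending on $A$.

\smallskip\noindent
$\bullet$ {\bf Case (1):} $n_*\le\eta n^*$. Take $|z|=n_*$. Then $\Phi_0=(a-b)x^3-3bx^2z+O(|x|z^2)$. Whether or not $a=b$, we obtain $|\Phi_0|\gtrsim n_*(n^*)^2$.

\smallskip\noindent
$\bullet$ {\bf Case (2):} $n_*>\eta n^*$. Take $x=n$, and write $\Phi_0=n^3P(n_1/n)$ with $P(\xi)=a-b\xi^3-c(1-\xi)^3$. If $P''(\xi)=0$, then $b\xi=-c(1-\xi)\ne0$, and so $P'(\xi)=-3b\xi\ne0$. Hence the zeros of $P$ have order at most two. Let $\mathcal Z$ consist of $0$ and the real zeros of $P$. Then $|P(\xi)|\gtrsim\dist(\xi,\mathcal Z)^2$ for $|\xi|\le\eta^{-1}$, and therefore $|\Phi_0|\gtrsim|n|\dist(n_1,n\mathcal Z)^2$.

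\smallskip
Call an interaction exceptional if $n^*\le C$, or if it is in Case (2) and $\dist(n_1,n\mathcal Z)\le C$. For large $C$, all other interactions satisfy $|\Phi|\ge\frac12|\Phi_0|>n^*$. For each $n$ there are $O(1)$ exceptional interactions, and they have $n^*\lesssim n_*$. This proves the first claim.

The exceptional nonresonant terms contribute $O(|n|^{\frac12-s})$ to \eqref{kernel}. The other terms in Case (2) contribute
\[ \lesssim|n|^{\frac12-s}\sum_{1\le k\lesssim|n|}k^{-1}\lesssim1. \]
Each of the other terms in Case (1) is $\lesssim|n|\,n_*^{-1/2}(n^*)^{-1}\ell^{-s}\lesssim\ell^{-\frac12-s}$, because $n_*$ is either $\ell$ or $|n|$. Each value of $\ell$ occurs $O(1)$ times, so these terms are summable.
\end{proof}

Let $I$ be a compact interval of length $\dl\le1$. For a function $f$ on $I$ and $L\ge1$, define
\[ [f]_L=\sup_{\substack{t,t'\in I\\0<|t-t'|\le1/L}}\frac{|f(t)-f(t')|}{|t-t'|^{1/2}},\qquad
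\tn f_L=\|f\|_{L^\infty(I)}+\dl^{\frac12}[f]_L. \]
This norm is nonincreasing in $L$, and it satisfies
\[ \tn{fg}_L\le\tn f_L\tn g_L,\qquad \tn{fg}_L\le\tn f_L\|g\|_{L^\infty}+\|f\|_{L^\infty}\tn g_L. \]

\begin{lemma}\label{LEM:osc}
If $|\Phi|\ge\eps_0L$, then for every interval $J\subset I$,
\[ \Big|\int_Je^{-it\Phi}f(t)\,dt\Big|\lesssim|J|^{\frac12}|\Phi|^{-\frac12}\tn f_L. \]
\end{lemma}

\begin{proof}
Let $h=\pi/|\Phi|$. If $|J|\le h$, the bound $|J|\,\|f\|_{L^\infty}$ suffices. Otherwise a shift by $h$ gives
\[ 2\int_Je^{-it\Phi}f\,dt=\int_{J\cap(J-h)}e^{-it\Phi}\big(f(t)-f(t+h)\big)\,dt+O(h\|f\|_{L^\infty}). \]
Since $h\lesssim1/L$, we have $|f(t)-f(t+h)|\lesssim h^{1/2}[f]_L$. Now use $h\le|J|\le\dl$.
\end{proof}

\section{Stability and Uniqueness in the Presence of Resonances}

Fix $s\in(\frac12,1)$. We first show that bounds on the size of the Fourier coefficients imply bounds on their regularity in time.

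\begin{lemma}\label{LEM:reg}
There is $c_*\in(0,1]$ with the following property. Let $U\in L^\infty(I;\Y)$ be a solution of level $N\le\infty$ with $|w_n(t)|\le R|n|^{-s}$ on $I$, where $R\ge1$ and $\dl\le c_*R^{-2}$. Then:

\textup{(a)} $\tn{w_n}_{|n|}\lesssim R|n|^{-s}$.

\textup{(b)} If $N<\infty$ and $|w_n(t)|\le K\theta(n)$ on $I$, then $\tn{w_n}_{|n|}\lesssim K\theta(n)$.
\end{lemma}

\begin{proof}
Let $x_n=\tn{w_n}_{|n|}$ and $y_n=\|w_n\|_{L^\infty(I)}$. Integrate \eqref{weq} over an interval $J\subset I$ with $|J|\le1/|n|$. For the nonresonant terms use Lemma \ref{LEM:osc} with $L=n^*$. For the resonant terms use $|n||J|\le|n|^{1/2}|J|^{1/2}$. This gives
\begin{equation}\label{xy}
x_n\le y_n+C\dl^{\frac12}\Big(\sum_{\rm NR}\frac{|n|}{|\Phi|^{1/2}}(x_{n_1}y_{n_2}+y_{n_1}x_{n_2})+|n|^{\frac12}\sum_{\rm R}y_{n_1}y_{n_2}\Big).
\end{equation}

(a) Since $U\in L^\infty(I;\Y)$, we have $y_n=O(|n|^{-3/4})$. Then \eqref{weq} gives $\dot w_n=O(|n|^{1/2})$, so $\sup_nx_n<\infty$. For $L\ge1$, let $\zeta(n)=\min(|n|,L)^{-s}$ and $X=\sup_nx_n/\zeta(n)<\infty$. The function $\zeta(n)|n|^s$ is nondecreasing in $|n|$, and $\max(|n_1|,|n_2|)\ge|n|/2$. Hence
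\[ x_{n_1}y_{n_2}+y_{n_1}x_{n_2}\lesssim XR\,\zeta(n)\,\ell^{-s}. \]
The resonant term in the parentheses in \eqref{xy} is $\lesssim R^2|n|^{\frac12-2s}\le R^2\zeta(n)$. By \eqref{kernel}, $X\le R+C\dl^{1/2}(RX+R^2)$. For small $c_*$ we get $X\lesssim R$, and we let $L\to\infty$.

(b) Let $X=\sup_nx_n/\theta(n)<\infty$. Apply (a) to the factor of lower frequency to get $x_{n_1}x_{n_2}\lesssim XR\,\theta(n)\ell^{-s}$. Then \eqref{xy} gives $X\le K+C\dl^{1/2}RX$.
\end{proof}

\begin{proposition}\label{PROP:stab}
Let $R,\Lambda,M\ge1$. Let $U,U'\in L^\infty(I_0;\Y)$ be solutions of levels $N,N'\in[M,\infty]$ on a compact interval $I_0\ni0$, with the same mean. Suppose that the Fourier coefficients of both are bounded on $I_0$ by $R|n|^{-s}$ for all $n\ne0$, and by $\Lambda|n|^{-1}$ for $0<|n|\le M$. Then $\Delta(t)=\sup_n|\ft U(n,t)-\ft{U'}(n,t)|$ satisfies
\[ \Delta(t)\le Ce^{C(R^2+\Lambda)|t|}\big(\Delta(0)+RM^{-s}\big),\qquad t\in I_0. \]
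\end{proposition}

\begin{proof}
Let $I\subset I_0$ have length $\dl\le c/(R^2+\Lambda)$, and let $t_0\in I$. Put $z_n=w_n-w_n'$ and $X=\sup_n\tn{z_n}_{|n|}$. By Lemma \ref{LEM:reg}\,(a), $X$ is finite, and $\tn{z_n}_{|n|}\lesssim RM^{-s}$ for $|n|>M/C_0$.

For $|n|\le M/C_0$, both $w_n$ and $w_n'$ satisfy \eqref{weq}. So $z_n$ satisfies \eqref{weq} with $w_{n_1}w_{n_2}$ replaced by $z_{n_1}w_{n_2}+w'_{n_1}z_{n_2}$. Integrate from $t_0$. By Lemmas \ref{LEM:osc} and \ref{LEM:reg}\,(a), the nonresonant terms contribute at most
\[ C\dl^{\frac12}\sum_{\rm NR}\frac{|n|}{|\Phi|^{1/2}}\,XR\,\ell^{-s}\lesssim\dl^{\frac12}RX \]
to $\tn{z_n}_{|n|}$. In a resonant term we have $|n|/C_0\le|n_1|,|n_2|\le M$, so that $|n|(|w'_{n_1}|+|w_{n_2}|)\lesssim\Lambda$. These terms contribute at most $C\dl\Lambda X$. Altogether,
\[ X\le\Delta(t_0)+CRM^{-s}+C(\dl^{\frac12}R+\dl\Lambda)X. \]
For small $c$ this gives $\sup_I\Delta\le2\Delta(t_0)+2CRM^{-s}$. Iterate $O(1+(R^2+\Lambda)|t|)$ times.
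\end{proof}

\begin{corollary}\label{COR:unique}
Two solutions of \eqref{SYS} in $L^\infty(I;\Y)$ that agree at one time agree on $I$.
\end{corollary}

\begin{proof}
Suppose that they agree at $t=0$, and let $K\ge1$ bound both norms. Proposition \ref{PROP:stab} applies for every $M$, with $R=CK$ and $\Lambda=K\log(2+M)$. On compact intervals it gives $\Delta(t)\le C'(2+M)^{CK|t|}M^{-s}$, with $C'$ independent of $M$. Letting $M\to\infty$, we get $\Delta(t)=0$ for $CK|t|<s$. This step can be repeated, since its length depends only on $K$.
\end{proof}

\section{Almost Sure Global Dynamics and Invariance}

Write $U^N(t)=S_N(t)\PP_N\phi$. The next estimate needs no local theory.

\begin{lemma}\label{LEM:tail}
There is $C_1$ such that
\[ K_N(\phi)=\sup_{n\ne0,\ t\in\R}\Big(|n|\,|\ft{U^N}(n,t)|-C_1\sqrt{\log(2+|n|+|t|)}\Big)_+ \]
satisfies $\mu(K_N>\ld)\le Ce^{-c\ld^2}$ for all $N<\infty$ and $\ld>0$.
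\end{lemma}

\begin{proof}
For fixed $n$ and $t$, Lemma \ref{LEM:measure} gives
\[ \mu\big(|n||\ft{U^N}(n,t)|>\ld\big)\lesssim\mu_N\big(|n||\ft\phi(n)|>\ld\big)^{\frac12}\lesssim\rho\big(|n||\ft\phi(n)|>\ld\big)^{\frac14}\lesssim e^{-c\ld^2}. \]
Take a union bound over $n\ne0$ and $j\in\Z$. Outside a set of measure $Ce^{-c\ld^2}$, we then have
\[ |n|\,|\ft{U^N}(n,jn^{-2})|\le\big(\ld^2+3c^{-1}\log(2+|n|+|j|)\big)^{\frac12}\qquad\text{for all } n,j. \]
Almost surely $\|U^N(t)\|_{L^2}\le B$ for all $t$, so \eqref{weq} gives $|\dot w_n|\lesssim|n|$. Thus $|n||\ft{U^N}(n,t)|=|n||w_n(t)|$ varies by $O(1)$ on a time interval of length $n^{-2}$. Finally, $|t-jn^{-2}|\le n^{-2}$ implies $\log(2+|n|+|j|)\le3\log(2+|n|+|t|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM1}]
Let $\Sigma$ be the set of $\phi\in\Y$ for which \eqref{SYS} has a solution in $L^\infty_{\rm loc}(\R;\Y)$. This solution is unique by Corollary \ref{COR:unique}, so the maps $S(t)$ form a group of bijections of $\Sigma$. It is continuous in $H^\s$ for $\s<\frac12$, because its Fourier coefficients are continuous and its high frequencies are uniformly small.

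For integers $T,k\ge1$, let $\Sigma_{T,k}$ be the set of initial values of solutions on $[-T,T]$ with norm at most $k$ in $L^\infty([-T,T];\Y)$. By Lemma \ref{LEM:compact} and uniqueness, $\Sigma_{T,k}$ is compact in $L^2$, and the solution depends continuously on the data in this set. Hence $\Sigma=\bigcap_T\bigcup_k\Sigma_{T,k}$ is Borel, and so are the maps $S(t)$.

Put $K=\liminf_NK_N$. By Fatou's lemma, $\mu(K>\ld)\le Ce^{-c\ld^2}$. If $K(\phi)<\infty$, choose a subsequence along which $K_N(\phi)\to K(\phi)$. Along it, $U^N$ is bounded in $L^\infty([-T,T];\Y)$ for every $T$. Lemma \ref{LEM:compact} and a diagonal argument give a global solution $U$ with data $\phi$ that satisfies the bound in (iii). This proves that $\mu(\Sigma)=1$, together with (i) and (iii).

We turn to (iv). By the Borel-Cantelli lemma, almost surely $K_N\le C\sqrt{\log N}$ for all large $N$. Fix such a $\phi$ with $K(\phi)<\infty$, and fix $T$ and $s\in(\frac12,1)$. For large $N$, $|t|\le T$ and $0<|n|\le N$, the coefficients of $U$ and $U^N$ are bounded by $\Lambda/|n|$, where $\Lambda=C\sqrt{\log N}$. By the $L^2$ cutoff,
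\[ |\ft{U^N}(n,t)|\le\min(B,\Lambda/|n|)\le B^{1-s}\Lambda^s|n|^{-s}. \]
By (iii), the coefficients of $U$ are $O(|n|^{-s})$. So for large $N$, Proposition \ref{PROP:stab} applies with $M=N$ and $R=C(\log N)^{s/2}$. As $s<1$, we have $R^2+\Lambda=o(\log N)$. Also $\Delta(0)=O(N^{-s})$. Therefore
\[ \sup_{|t|\le T}\sup_n|\ft U(n,t)-\ft{U^N}(n,t)|\le N^{-s+o(1)}. \]
Use this for $|n|\le N$ and (iii) for $|n|>N$. We get $\|U(t)-U^N(t)\|_{H^\s}\le N^{\s+\frac12-s+o(1)}$ uniformly for $|t|\le T$. Taking $s$ close to $1$ proves (iv).

Finally, let $f$ be bounded and continuous on $L^2$. By (iv) and Lemma \ref{LEM:measure},
\begin{align*}
\int f(S(t)\phi)\,d\mu&=\lim_N\int f(U^N(t))\,d\mu=\lim_N\int f(U^N(t))\,d\mu_N\\
&=\lim_N\int f(\PP_N\phi)\,d\mu_N=\int f\,d\mu.
\end{align*}
This proves (ii).
\end{proof}

\begin{remark}
The flow does not depend on the method of approximation. Let $U$ be any random global solution of \eqref{SYS} such that $U(t)$ has law $\mu$ for each $t$. Compactness methods such as those of \cite{BTT} produce solutions of this kind, without uniqueness. The proof of Lemma \ref{LEM:tail} applies to $U$ and shows that $U\in L^\infty_{\rm loc}(\R;\Y)$ almost surely. Hence $U(t)=S(t)U(0)$.
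\end{remark}

\section{Deterministic Global Theory for the Majda-Biello System}

From now on we consider \eqref{MB}, with mean $m=(m_1,m_2)$ and Fourier coefficients $u_n,v_n$. We bound the solution first in $H^s$, then in a norm of $\ell^\infty$ type that is weaker than that of $\Y$, and finally in $\Y$.

For an odd function $g$, define
\[ E_g(U)=\sum_{n\ne0}\frac{g(c_1n)+g(c_2n)}{n}\,|u_n|^2+\sum_{n\ne0}\frac{g(n)}{n}\,|v_n|^2, \]
with $c_1,c_2$ as in \eqref{kappa}.

\begin{proposition}\label{PROP:energy}
Let $s>0$, $0\le\s<\frac12$ and $\s\le s$. Put $b=2s+2\s$ and $s'=\max(\frac s2,s-\frac12)$. Let $g\in C^2_c(\R)$ be odd, with $|g''(\xi)|\le\Gamma\jb\xi^{b-1}$. If $U\in L^\infty([0,t];H^s)$ is a solution of level $N\le\infty$, then
\begin{align*}
|E_g(U(t))-E_g(U(0))|\lesssim{}&\Gamma\sum_{t'\in\{0,t\}}\big(1+\|U(t')\|_{H^\s}\big)\|U(t')\|_{H^{s'}}^2\\
&+\Gamma\int_0^t\|U(t')\|_{H^\s}^2\|U(t')\|_{H^s}^2\,dt'.
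\end{align*}
The same holds for negative times.
\end{proposition}

\begin{proof}
{\bf Step 1: the symbol.} For $n\ne0$, let $G_n(x)=\frac1n\big(g(\frac n2+x)+g(\frac n2-x)\big)$. This function is even in $x$ and in $n$. For $n>0$ and $x\ge0$,
\[ G_n'(x)=\frac1n\int_{n/2-x}^{n/2+x}g''=\frac1n\int_{x-n/2}^{x+n/2}g''. \]
Use the first formula for $x\le n/4$, and the second, with $b>0$, for $x\ge n/4$. This gives $|G_n'(x)|\lesssim\Gamma x(n+x)^{b-2}$. Integrating, and again using $b>0$, we find
\begin{equation}\label{Gbound}
|G_n(x)-G_n(x')|\lesssim\Gamma\,|x^2-x'^2|\,(|n|+|x|+|x'|)^{b-2}.
\end{equation}
Put
\begin{equation}\label{xin}
\xi_n=\frac{(4-\al)n^2+4m_1}{12\al},\qquad \kappa_n=\sqrt{(\xi_n)_+}.
\end{equation}
Let $\widetilde E$ be $E_g$ with the coefficient $G_n(\kappa n)$ of $|u_n|^2$ replaced by $G_n(\kappa_n)$. We have $\kappa_n^2-\kappa^2n^2=O(1)$ and $b-2\le2s'$. So \eqref{Gbound} gives $|\widetilde E-E_g|\lesssim\Gamma\|U\|_{H^{s'}}^2$, and it suffices to estimate the increment of $\widetilde E$.

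\smallskip\noindent
{\bf Step 2: integration by parts.} Let $\Pi=\cj{u_n}v_pv_q$, where $n=p+q\ne0$, and put $k=\frac12(p-q)$. The equations give
\[ \frac{d}{dt}|u_n|^2=n\sum_{p+q=n}\im\Pi,\qquad \frac{d}{dt}|v_p|^2=-2p\sum_{q\ne-p}\im\Pi. \]
Hence
\begin{equation}\label{flux}
\frac{d\widetilde E}{dt}=\sum_{n=p+q\ne0}\mathcal M\,\im\Pi,\qquad \mathcal M=n\big(G_n(\kappa_n)-G_n(k)\big).
\end{equation}
The series converges absolutely for $U\in L^2$, because $g$ has compact support and $nG_n(\kappa_n)=O(1/|n|)$. (The last quantity vanishes for large $|n|$ unless $\al=1$, in which case $\frac{|n|}2-\kappa_n=O(1/|n|)$.) Terms with a frequency above $N$ vanish, and we omit them.

Let $\UU_n=|u_n|+|v_n|$ and $n^*=\max(|n|,|p|,|q|)$. We have $\dot\Pi=i\Omega\Pi+\mathcal Q$, where
\[ \Omega=\al(p^3+q^3)-n^3-m_1n=3\al n(k^2-\xi_n). \]
Here $|\mathcal Q|$ is at most $Cn^*$ times the sum of the three products obtained from $\UU_n\UU_p\UU_q$ by replacing one factor $\UU$ with $\UU*\UU$. Since $|k^2-\kappa_n^2|\le|k^2-\xi_n|$ and $\kappa_n\lesssim|n|$, \eqref{Gbound} gives
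\[ |\mathcal M|\lesssim\Gamma\,(n^*)^{b-2}\,|\Omega|. \]
In particular, $\mathcal M=0$ when $\Omega=0$. In the other terms of \eqref{flux}, substitute $\im\Pi=-\Omega^{-1}\re(\dot\Pi-\mathcal Q)$ and integrate in time. It remains to bound $\sum(n^*)^{b-2}|\Pi|$ and $\sum(n^*)^{b-2}|\mathcal Q|$.

\smallskip\noindent
{\bf Step 3: summation.} For dyadic $L\ge1$, let $a_L=L^{\frac12-\s}\|U\|_{H^\s}$ and $t_L=\|\UU\|_{\ell^2(|n|\ge L/4)}$. Then $\|\UU\|_{\ell^1(|n|\le4L)}+L^{1/2}t_L\lesssim a_L$. We claim that
\[ \|\UU*\UU\|_{\ell^2(L/2\le|n|\le2L)}\lesssim a_Lt_L,\qquad \|\UU*\UU\|_{\ell^1(|n|\le2L)}\lesssim a_L^2. \]
If both inputs have frequency at most $4L$, use Young's inequality, noting that in the first bound one of them has frequency at least $L/4$. Otherwise both have frequency at least $2L$, and their contribution to the convolution is $O(t_L^2)$ pointwise. This proves the claim.

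If $L\le n^*<2L$, then two of the frequencies $|n|,|p|,|q|$ are at least $L/2$. Put these two factors in $\ell^2$ and the third in $\ell^1$. We obtain
\begin{align*}
\sum(n^*)^{b-2}|\Pi|&\lesssim\sum_LL^{b-2}a_Lt_L^2\lesssim\|U\|_{H^\s}\sum_LL^{2s'}t_L^2\lesssim\|U\|_{H^\s}\|U\|_{H^{s'}}^2,\\
\sum(n^*)^{b-2}|\mathcal Q|&\lesssim\sum_LL^{b-1}a_L^2t_L^2=\|U\|_{H^\s}^2\sum_LL^{2s}t_L^2\lesssim\|U\|_{H^\s}^2\|U\|_{H^s}^2,
\end{align*}
where we used $s,s'>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM3}]
We use Proposition \ref{PROP:energy} with $\s=0$. Let $\chi\in C_c^\infty$ be even and equal to $1$ near $0$. For $g=\xi\chi(\xi/L)$ we can take $\Gamma=CL^{-2s}$. As $L\to\infty$, we have $E_g(U)\to\|U-m\|_{L^2}^2$ and $\Gamma\to0$. So the $L^2$ norm is conserved.

For $g=\xi\jb\xi^{2s}\chi(\xi/L)$ we can take $\Gamma=C$. Letting $L\to\infty$, we obtain the estimate of Proposition \ref{PROP:energy} for $g=\xi\jb\xi^{2s}$. For this $g$, the coefficient of $|u_n|^2$ is the average of $g'\sim\jb\xi^{2s}$ over the interval between $-c_2n$ and $c_1n$, which has length $|n|$. Hence $E_g(U)\sim\|U-m\|_{H^s}^2$. Since $s'<s$, we can absorb the term $\|U(t)\|_{H^{s'}}^2$ by interpolation with $L^2$. This leaves
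\[ \|U(t)\|_{H^s}^2\le C\|U(0)\|_{H^s}^2+C\Big|\int_0^t\|U(t')\|_{H^s}^2\,dt'\Big|, \]
and Gronwall's inequality completes the proof.
\end{proof}

Next we take $g$ concentrated near a geometric progression.

\begin{lemma}\label{LEM:rough}
For $\phi\in\Y$ and $T>0$ there is $R\ge1$, depending only on $\al$, $T$ and a bound for $\|\phi\|_\Y$, such that
\[ |\ft{U^N}(n,t)|\le R|n|^{-\frac{17}{30}}\qquad\text{for all } N<\infty,\ n\ne0,\ |t|\le T. \]
\end{lemma}

\begin{proof}
In this proof, constants may depend on $T$ and $\|\phi\|_\Y$. By Theorem \ref{THM3}, $U^N$ is bounded in $H^{9/20}$ for $|t|\le T$. Let $r=c_1/|c_2|>1$ if $\al<1$, and $r=2$ otherwise. Let $\psi\ge0$ be smooth and supported in $[-1,1]$, with $\psi(0)=1$. For $\ld\ge1$ and $\eps=\ld^{-1/3}$, let $g$ be the odd function with
\[ g(\xi)=\sum_{j\ge0}\psi\Big(\eps^{-1}\log\frac{\xi}{r^j\ld}\Big),\qquad \xi>0. \]
As $N<\infty$, only finitely many terms affect $E_g(U^N)$, so we may discard the others when applying Proposition \ref{PROP:energy}.

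The supports of the terms have bounded overlap. Thus $|g''(\xi)|\lesssim\eps^{-2}\xi^{-2}$, and $g$ vanishes for $|\xi|<\ld/e$. So Proposition \ref{PROP:energy} applies with $s=\s=\frac9{20}$, $b=\frac95$ and
\[ \Gamma=C\eps^{-2}\ld^{-\frac{14}5}=C\ld^{-\frac{32}{15}}. \]
We have $|\ft\phi(n)|^2/|n|\lesssim|n|^{-14/5}$. The $j$th term of $g$ contributes to $E_g$ at $O(\eps r^j\ld)$ frequencies, all of size $\sim r^j\ld$. Hence $|E_g(\PP_N\phi)|\lesssim\eps\ld^{-9/5}=\ld^{-32/15}$. It follows that $E_g(U^N(t))\lesssim\ld^{-32/15}$ for $|t|\le T$.

All terms of $E_g$ are nonnegative. Indeed, for $n>0$,
\[ g(c_1n)+g(c_2n)\ge\psi\big(\eps^{-1}\log(c_1n/\ld)\big). \]
For $\al\ge1$ this holds because $c_2\ge0$. For $\al<1$ the left side is $g(c_1n)-g(c_1n/r)$, which telescopes to the right side. Taking $\ld=n$ and $\ld=c_1n$, we get $|u_n|^2+|v_n|^2\lesssim n^{-17/15}$ for $n\ge2$. The case $n=1$ follows from the $L^2$ bound.
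\end{proof}

The exponent in Lemma \ref{LEM:rough} exceeds $\frac12$, so Lemma \ref{LEM:reg} is now available. This lets us use the invariants of the resonant system one frequency at a time.

\begin{proposition}\label{PROP:sharp}
Let $s\in(\frac12,1)$ and $R\ge1$. Let $U$ be a solution of level $N<\infty$ with $|\ft U(n,t)|\le R|n|^{-s}$ for $n\ne0$ and $|t|\le T$. Then
\[ \|U(t)\|_\Y\le Ce^{CR^2|t|}\|U(0)\|_\Y\qquad\text{for } |t|\le T. \]
\end{proposition}

\begin{proof}
Let $I\subset[-T,T]$ have length $\dl\le cR^{-2}$, and let $t_0\in I$. Put
\[ K=\sup_{t\in I}\sup_{n\ne0}\frac{|w_n(t)|}{\theta(n)}<\infty,\qquad K_0=\sup_{n\ne0}\frac{|w_n(t_0)|}{\theta(n)},\qquad \Theta=K_0^2+\dl^{\frac12}RK^2. \]
We will show that $K^2\lesssim\Theta$. For small $c$ this gives $K\lesssim K_0$, and the proposition follows by iteration. Take $\eps_0=\min(1,\al/C_0)$, and let $n_0$ be a large constant.

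\smallskip\noindent
{\bf Step 1: the resonant triads.} Suppose first that $\al\ne1$. We have $D=\bigl(\begin{smallmatrix}0&m_2\\m_2&m_1\end{smallmatrix}\bigr)$, and the eigenvalues of $A$ are simple. So we can arrange that $e_1(n),e_2(n)$ differ from the standard basis by $O(n^{-2})$, and that
\[ \omega_1(n)=n^3+O(|n|^{-1}),\qquad \omega_2(n)=\al n^3-m_1n+O(|n|^{-1}). \]
For a resonant interaction, it follows that $\gamma=\frac12+O(n^{-2})$ if $(j,j_1,j_2)$ is a permutation of $(1,2,2)$, and $\gamma=O(n^{-2})$ otherwise.

Let $\mathcal T$ be the set of $n>n_0$ for which some interaction $(n,p,q;1,2,2)$ is resonant. Write $p=\frac n2+k$ and $q=\frac n2-k$ with $k\ge0$. With $\xi_n$ as in \eqref{xin}, the phase of such an interaction is $-3\al n(k^2-\xi_n)+O(n^{-1})$. By the choice of $\eps_0$ and $n_0$, resonance forces $|k^2-\xi_n|<\frac12$. Distinct values of $k^2$ with $k\in\frac n2+\Z$ differ by at least $1$. So the pair $p=p(n)$, $q=q(n)$ is unique. Moreover, for large $n_0$:
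\begin{itemize}
\item if $\al>4$, then $\mathcal T$ is empty;
\item if $1<\al\le4$, then $q(n)=c_2n+O(1)>0$;
\item if $\al<1$, then $p(n)=c_1n+O(n^{-1})$ and $q(n)=c_2n+O(n^{-1})<0$, and $q$ is injective.
\end{itemize}
If $\al=1$, then every interaction has $\Phi=3nn_1n_2+O(n^*)$. The resonant ones then have $n^*\lesssim1$, and we put $\mathcal T=\emptyset$.

\smallskip\noindent
{\bf Step 2: almost conserved quantities.} For $n>0$, \eqref{weq} gives
\begin{equation}\label{action}
\frac{d}{dt}\frac{|w_n^j|^2}{n}=2\sum\gamma\,\im\big(e^{-it\Phi}\,\cj{w_n^j}\,w_{n_1}^{j_1}w_{n_2}^{j_2}\big).
\end{equation}
This also holds for $n>N$, where both sides vanish. Call a term in \eqref{action} negligible if its integral over every subinterval of $I$ is $O(\dl^{1/2}RK^2\theta(n)^2/n)$. By Lemma \ref{LEM:reg},
\[ \tn{\cj{w_n^j}\,w_{n_1}^{j_1}w_{n_2}^{j_2}}_{n^*}\lesssim RK^2\theta(n)^2\ell^{-s}. \]
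By Lemma \ref{LEM:osc} and \eqref{kernel}, the sum of the nonresonant terms is negligible. Resonant terms with $n\lesssim n_0$, or with a coefficient $O(n^{-2})$, are negligible by the trivial bound.

Let $\tau(p,q)=\im\big(e^{-it\Phi}\cj{w^1_{p+q}}w_p^2w_q^2\big)$, where $\Phi=\omega_1(p+q)-\omega_2(p)-\omega_2(q)$. Up to negligible terms, the derivative of $|w_n^1|^2/n$ is $\sum_{p+q=n}\tau(p,q)$, and that of $|w_l^2|^2/l$ is $-2\sum_q\tau(l,q)$. Both sums run over the resonant pairs whose sum lies in $\pm\mathcal T$. Note that $\tau(-p,-q)=-\tau(p,q)$. For $n\in\mathcal T$, let $\tau_n=2\tau(p(n),q(n))$ if $p(n)\ne q(n)$, and $\tau_n=\tau(p(n),q(n))$ otherwise. Then, up to negligible terms, for $n,l>0$,
\[ \frac{d}{dt}\frac{|w_n^1|^2}{n}=\mathbf 1_{\mathcal T}(n)\,\tau_n,\qquad
\frac{d}{dt}\frac{|w_l^2|^2}{l}=-\sum_{n\in\mathcal T}\iota_{l,n}\tau_n, \]
where $\iota_{l,n}=\mathbf 1_{p(n)=l}+\mathbf 1_{q(n)=l}-\mathbf 1_{q(n)=-l}$. For fixed $l$, only $O(1)$ of the $\iota_{l,n}$ are nonzero, and these have $n\sim l$. Hence, on $I$,
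\begin{equation}\label{Al}
\mathcal A_l:=\frac{|w_l^2|^2}{l}+\sum_{n\in\mathcal T}\iota_{l,n}\frac{|w_n^1|^2}{n}=O\Big(\Theta\,\frac{\theta(l)^2}{l}\Big),
\end{equation}
and $|w_n^1|^2\lesssim\Theta\,\theta(n)^2$ for positive $n\notin\mathcal T$.

\smallskip\noindent
{\bf Step 3: coercivity.} If $\al\ge1$, all terms of $\mathcal A_l$ are nonnegative, and each $n\in\mathcal T$ occurs in $\mathcal A_{p(n)}$. So $K^2\lesssim\Theta$.

If $\al<1$, let $X=\sup_{t\in I}\sup_{n>0}|w_n^1|^2/\theta(n)^2$. For $n\in\mathcal T$, the sum $\mathcal A_{p(n)}$ has at most one negative term. It comes from an $n'$ with $q(n')=-p(n)$. Since $|c_2|<c_1$, we have $n/n'\le\vartheta$ for a constant $\vartheta<1$, provided that $n_0$ is large. As $\theta(n')\le\theta(n)$, \eqref{Al} gives
\[ |w_n^1|^2\le(C\Theta+\vartheta X)\,\theta(n)^2. \]
Hence $X\lesssim\Theta$. Using \eqref{Al} again, we get $|w_l^2|^2\lesssim\Theta\,\theta(l)^2$, and so $K^2\lesssim\Theta$.
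\end{proof}

\begin{proof}[Proof of Theorem \ref{THM2}]
By Lemma \ref{LEM:rough} and Proposition \ref{PROP:sharp}, $U^N$ is bounded in $L^\infty([-T,T];\Y)$, uniformly in $N$ and for $\phi$ in a bounded subset of $\Y$. Lemma \ref{LEM:compact} gives a global solution with the same bounds, and it is unique by Corollary \ref{COR:unique}. Now let $\phi_j$ be as in the statement. By Lemma \ref{LEM:compact}, every subsequence of $S(t)\phi_j$ has a further subsequence that converges in $C([-T,T];H^\s)$ to a solution in $L^\infty([-T,T];\Y)$ with data $\phi$. By uniqueness, this limit is $S(t)\phi$.
\end{proof}

\section{Appendix}

We prove Proposition \ref{PROP:nosmooth}. Here $m=0$, so we may take $w_n=e^{-itn^3A}\ft U(n)$. Let $\mathcal G$ be the random set of $n>0$ such that $c_1n\in\Z$ and
\[ 1\le n\,|w^2_{c_jn}(0)|\le2\qquad\text{for } j=1,2. \]
Note that $c_2\ne0$, since $\al\ne1$. Under $\rho$, the events $\{n\in\mathcal G\}$ with $c_1n\in\Z$ have the same positive probability, and each is independent of all but at most two of the others. By Chebyshev's inequality and the Borel-Cantelli lemma, almost surely $\#(\mathcal G\cap[L,2L))\gtrsim L$ for all large dyadic $L$. Since $\mu\ll\rho$, we may fix $\phi\in\Y$ with $\sum_{n\in\mathcal G}1/n=\infty$.

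Apply Lemma \ref{LEM:reg}\,(a) with $s=\frac9{10}$ on a short interval $[0,\dl]\subset[0,T]$, and let $n\in\mathcal G$ be large. Constants may now depend on $\phi$. By Step 1 in the proof of Proposition \ref{PROP:sharp}, the only resonant pair in the equation for $w_n^1$ is $\{c_1n,c_2n\}$, and its phase is zero. By Lemma \ref{LEM:osc}, the other terms contribute at most
\[ C\sum_{\rm NR}n\,|\Phi|^{-\frac12}|n_1n_2|^{-\frac9{10}} \]
to $w_n^1(t)-w_n^1(0)$, where only $(j,j_1,j_2)=(1,2,2)$ occurs. If $\ell\le\eta n$ with $\eta$ small, then $|\Phi|\gtrsim n^3$ because $\al\ne1$. These terms sum to $O(n^{-13/10})$. The terms with $\ell>\eta n$ sum to $O(n^{-5/4})$, by \eqref{kernel} with exponent $\frac{11}{20}$. Therefore
\begin{equation}\label{resode}
n\big(w_n^1(t)-w_n^1(0)\big)=-i\gamma_0\int_0^t(nw^2_{c_1n})(nw^2_{c_2n})\,dt'+O(n^{-\frac14}),
\end{equation}
where $\gamma_0=1$ if $\al<4$, and $\gamma_0=\frac12$ if $\al=4$.

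Suppose that $U-e^{-tA\dx^3}\phi\in L^2([0,T];H^{\frac12})$. Then $r_n=|n|\,\|w_n-w_n(0)\|_{L^2(0,\dl)}$ satisfies $\sum_nr_n^2/|n|<\infty$. Since $\sum_{n\in\mathcal G}1/n=\infty$, there is a sequence $n\to\infty$ in $\mathcal G$ along which $r_n+r_{c_1n}+r_{c_2n}\to0$. Along this sequence, the left side of \eqref{resode} tends to $0$ in $L^2(0,\dl)$. The right side equals
\[ -i\gamma_0\,t\,n^2w^2_{c_1n}(0)\,w^2_{c_2n}(0)+o(1) \]
uniformly in $t$, and so has modulus at least $\gamma_0t-o(1)$. This is a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{BO} J.~Bourgain, \emph{Periodic nonlinear Schr\"odinger equation and invariant measures}, Comm. Math. Phys. 166 (1994), 1--26.

\bibitem{BB} J.~Bourgain, A.~Bulut, \emph{Almost sure global well-posedness for the radial nonlinear Schr\"odinger equation on the unit ball II: the 3d case}, J. Eur. Math. Soc. 16 (2014), 1289--1325.

\bibitem{BTT} N.~Burq, L.~Thomann, N.~Tzvetkov, \emph{Remarks on the Gibbs measures for nonlinear dispersive equations}, arXiv:1412.7499.

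\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, T.~Tao, \emph{Sharp global well-posedness for KdV and modified KdV on $\R$ and $\T$}, J. Amer. Math. Soc. 16 (2003), 705--749.

\bibitem{GG} J.~A.~Gear, R.~Grimshaw, \emph{Weak and strong interactions between internal solitary waves}, Stud. Appl. Math. 70 (1984), 235--258.

\bibitem{GU} M.~Gubinelli, \emph{Rough solutions for the periodic Korteweg-de Vries equation}, Commun. Pure Appl. Anal. 11 (2012), 709--733.

\bibitem{LRS} J.~Lebowitz, H.~Rose, E.~Speer, \emph{Statistical mechanics of the nonlinear Schr\"odinger equation}, J. Stat. Phys. 50 (1988), 657--687.

\bibitem{MB} A.~Majda, J.~Biello, \emph{The nonlinear interaction of barotropic and equatorial baroclinic Rossby waves}, J. Atmospheric Sci. 60 (2003), 1809--1821.

\bibitem{MR} J.~M.~Manley, H.~E.~Rowe, \emph{Some general properties of nonlinear elements, Part I. General energy relations}, Proc. IRE 44 (1956), 904--913.

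\bibitem{OH1} T.~Oh, \emph{Diophantine conditions in well-posedness theory of coupled KdV-type systems: local theory}, Int. Math. Res. Not. (2009), no.~18, 3516--3556.

\bibitem{OH2} T.~Oh, \emph{Diophantine conditions in global well-posedness for coupled KdV-type systems}, Electron. J. Differential Equations (2009), no.~52.

\bibitem{OH3} T.~Oh, \emph{Invariant Gibbs measures and a.s. global well-posedness for coupled KdV systems}, Differential Integral Equations 22 (2009), 637--668; arXiv:0904.2816.

\bibitem{WY1} K.~Wang, X.~Yang, \emph{Mean effects on critical well-posedness for Majda-Biello systems on the torus}, arXiv:2603.03145.

\bibitem{WY2} K.~Wang, X.~Yang, \emph{Global well-posedness of the periodic Majda-Biello systems in the resonant case}, arXiv:2610.22260.

\bibitem{YA} X.~Yang, \emph{Global well-posedness of the Majda-Biello system in the resonant case on the real line}, arXiv:2507.17565.

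\bibitem{YU} V.~I.~Yudovich, \emph{Non-stationary flows of an ideal incompressible fluid}, Zh. Vychisl. Mat. Mat. Fiz. 3 (1963), 1032--1066.

\end{thebibliography}

\end{document}
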